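# A geometric solution of Kippenhahn's problem on hermitian pencils

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $A$ and $B$ be two hermitian $n\times n$ matrices and let
$$f(x,y,t)=\det(t-xA-yB)$$
be the characteristic polynomial of the pencil which they span. The pencil is called *reducible* if $A$ and $B$ have a common invariant subspace other than $0$ and $\mathbb C^n$. In 1951 Kippenhahn ([Ki]) conjectured that
$$\text{the pencil is reducible as soon as } f \text{ has a multiple factor.}\tag{$*$}$$
He verified this when the product of the distinct factors of $f$ has degree at most $2$. Shapiro proved it for $n\le 5$ ([Sh]), and Buckley for the square of a smooth cubic ([Bu]). In general $(*)$ is false: counterexamples were given by Laffey ([La]) and Waterhouse ([Wa]), and for $n=6$ by Li, Spitkovsky and Shukla ([Li-Sp-Sh]). These works leave open the problem of determining the polynomials $f$ which force reducibility.

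We solve this problem for every $n$ and every $f$. The answer depends on the non real singularities of the curve $f=0$. Write $f=f_1^{m_1}\cdots f_k^{m_k}$ with distinct irreducible factors, and let $C_i$ be the plane curve $f_i=0$. Let $2s_{ij}$ be the number of non real points of $C_i\cap C_j$, counted with multiplicities. Call $C_i$ *rigid* if it is rational and all its singular points are real.

For $k\ge 2$ we prove that, apart from one exceptional family, there is an irreducible pencil with polynomial $f$ if and only if the graph defined by the $s_{ij}$ is connected and
$$m_i\le\sum_{j\ne i}s_{ij}m_j\quad\text{for every rigid } C_i.\tag{$**$}$$
For $k=1$ and $m_1\ge2$ there is one if and only if $C_1$ has geometric genus at least $2$ or a non real singular point.

The proof rests on a classification of all the hermitian pencils with a given polynomial. When $f$ defines a smooth curve of genus $g$, Dubrovin and Vinnikov have shown that their unitary equivalence classes form a real torus of dimension $g$ ([Du], [Vi]). For singular or multiple curves, determinantal representations have been interpreted as sheaves by Kerner and Vinnikov ([Ke-Vi]), and definiteness as a positivity condition on these sheaves by Kummer and Shamovich ([Ku-Sh]). We obtain a parametrization in which no positivity condition is left to check.

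In Part I we cut the curve along its real locus and identify pencils with torsion free modules on one half, equipped with a metric on the boundary. In Part II we describe these modules by unitary local systems and lattices. Modules on different components are glued along a vector space whose dimension is an intersection number. This reduces the problem to unitary representations of a quiver, and the main theorem follows. In Part III we show that the pencils with a given polynomial always form a connected space, and we determine when they are all unitarily equivalent.

**Contents**

Part I: 1. Hermitian pencils. 2. Hyperbolic curves. 3. Pencils as modules on a half curve. 4. Statement of the main theorem.

Part II: 5. Local systems and lattices. 6. Gluing. 7. Proof of the main theorem.

Part III: 8. The topology of $X_f$. 9. Remarks and examples.

# PART I

## 1. Hermitian pencils

A *pencil* is a triple $P=(W,A,B)$, where $W$ is a finite dimensional positive definite hermitian space and $A,B$ are selfadjoint endomorphisms of $W$. Isomorphisms of pencils are required to be unitary. Thus $\operatorname{Aut}(P)$ is a compact group.

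The orthogonal complement of an invariant subspace is invariant. So every pencil is an orthogonal sum
$$P=\bigoplus_\alpha W_\alpha\otimes P_\alpha ,\tag{1.1}$$
where the $P_\alpha$ are irreducible and pairwise non isomorphic and the $W_\alpha$ are hermitian spaces. By Schur's lemma $\operatorname{Aut}(P)=\prod_\alpha U(W_\alpha)$. In particular $P$ is irreducible if and only if all its automorphisms are scalars.

The polynomial $f$ of a pencil is homogeneous and monic in $t$, and $f(x,y,\cdot)$ has only real roots for $(x,y)\in\mathbb R^2$. We call any non constant polynomial with these properties *hyperbolic*.

For $f$ hyperbolic of degree $n$, we denote by $X_f$ the set of isomorphism classes of pencils with polynomial $f$. The polynomial determines $\operatorname{tr}A^2$ and $\operatorname{tr}B^2$. Hence $X_f$ is the quotient by $U(n)$ of a compact set of pairs of matrices, and is a compact metrizable space.

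## 2. Hyperbolic curves

We fix a hyperbolic polynomial $f=f_1^{m_1}\cdots f_k^{m_k}$, where the $f_i$ are distinct, monic in $t$ and irreducible over $\mathbb C$. For real $(x,y)$ the roots of $f_i$ are real. So $f_i$ has real coefficients and is hyperbolic.

Let $C=\bigcup C_i\subset\mathbb P^2(\mathbb C)$ be the reduced curve defined by $f$. Let $\nu:\widetilde C=\coprod\widetilde C_i\to C$ be its normalization and $g_i$ the genus of $\widetilde C_i$. The projection
$$\pi:C\to\mathbb P^1,\qquad (x:y:t)\mapsto(x:y),$$
is finite, and $t$ is a section of $\pi^*\mathcal O(1)$. A point of $C$ is real if and only if its image is real.

Let $D$ be one of the two closed discs of $\mathbb P^1(\mathbb C)$ bounded by $\mathbb P^1(\mathbb R)$. We denote by $\Sigma=\coprod\Sigma_i$ its inverse image in $\widetilde C$.

**LEMMA 2.1.** — (i) *The map $\pi\nu$ is unramified over $\partial D$, and the points of $\widetilde C$ over $\partial D$ are fixed by complex conjugation.*

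(ii) *The bordered Riemann surface $\Sigma_i$ is connected, and its fundamental group is free of rank $g_i$.*

*Proof:* Near a real point of $\mathbb P^1$ choose a real coordinate $z$ and a real trivialization of $\mathcal O(1)$. A branch of $C$ over this point has a primitive parametrization $z=w^e$, $t=\sum c_jw^j$. The value of $t$ is real whenever $w^e$ is real. Therefore $c_j$ and $c_j\zeta^j$ are both real, where $\zeta$ is a primitive $2e$-th root of unity. So $c_j=0$ unless $e$ divides $j$. Hence $e=1$ and the branch is real. This proves (i).

It follows that $\widetilde C_i$ is the double of $\Sigma_i$. So $\Sigma_i$ is connected and has Euler characteristic $1-g_i$. Its boundary is not empty, whence (ii). $\square$

Let $Z$ be the set of singular points of $C$ lying over the interior of $D$. It contains exactly one point of each conjugate pair of non real singular points. For $p\in Z$ let $\mathcal O_p$ be the analytic local ring of $C$ at $p$, let $\mathfrak m_p$ be its maximal ideal and let $\widetilde{\mathcal O}_p$ be its normalization. For $i\neq j$ we set
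$$s_{ij}=\sum_{p\in Z}I_p(C_i,C_j),\tag{2.2}$$
where $I_p$ is the intersection multiplicity.

## 3. Pencils as modules on a half curve

Holomorphic objects on a compact subset of a curve are always understood to be germs of such objects defined in a neighbourhood. We will use the following case of a theorem of Donaldson ([Do], Theorem 1).

**THEOREM 3.1 (Donaldson).** — *Let $E$ be a holomorphic vector bundle on a compact connected Riemann surface with non empty boundary. Every smooth hermitian metric on the restriction of $E$ to the boundary extends uniquely to a smooth hermitian metric on $E$ whose Chern connection is flat.*

**COROLLARY 3.2.** — *On $D$ and on $\Sigma$, the functor $L\mapsto L\otimes\mathcal O$ is an equivalence from the groupoid of unitary local systems to the groupoid of holomorphic vector bundles with a real analytic hermitian metric on the boundary.*

*Proof:* The inverse functor takes the horizontal sections for the flat metric. It is defined on isomorphisms because this metric is unique.

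We must check that horizontal sections extend holomorphically across the boundary. Choose a local coordinate $z$ in which the boundary is the real axis, and a holomorphic frame. The matrix $h(z)$ of the boundary metric extends holomorphically. An orthonormal horizontal frame $u(z)$ is holomorphic on one side and continuous up to the axis, where it satisfies $u^*hu=1$. It is therefore continued to the other side by $h(z)^{-1}(u(\bar z)^*)^{-1}$. $\square$

Normalize $C$ at its real singular points only, and let $C^+$ be the inverse image of $D$ in the resulting curve. The singular set of $C^+$ is $Z$ and its normalization is $\Sigma$. Its boundary $\partial C^+=\partial\Sigma$ is an unramified covering of $\partial D$. Its components $C_i^+$ meet only at points of $Z$.

**DEFINITION 3.3.** — *A metrized module is a torsion free coherent $\mathcal O_{C^+}$-module $M$, together with a real analytic hermitian metric on the vector bundle $M|_{\partial C^+}$. Its rank is the family of its generic ranks on the $C_i^+$. Isomorphisms are required to preserve the metric.*

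**PROPOSITION 3.4.** — *The groupoid of pencils with polynomial $\prod f_i^{m_i}$ is equivalent to the groupoid of metrized modules of rank $(m_i)$. The equivalence is compatible with orthogonal sums.*

*Proof:* Let $(W,A,B)$ be a pencil. Put $E=W\otimes\mathcal O_D$ and $\varphi=xA+yB:E\to E(1)$. At real points $\varphi$ is diagonalizable. So it is annihilated by $f_1\cdots f_k$ there, and hence everywhere. Letting $t$ act by $\varphi$ makes $E$ a torsion free module on $\pi^{-1}(D)\subset C$.

By Rellich's theorem ([Ka], Ch. II, §6), a real analytic family of hermitian matrices in one real variable has locally a real analytic orthonormal basis of eigenvectors. Near a point of $\partial D$ we thus have
$$E=\bigoplus_b\ker(\varphi-\lambda_b),$$
where $t=\lambda_b(z)$ runs through the branches of $C$ over this point. The sum is orthogonal along $\partial D$. Hence $E$ is the direct image of a module $M$ on $C^+$, and the metrics of the summands define a metric on $M|_{\partial C^+}$.

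Conversely, let $M$ be a metrized module. Its direct image $E$ on $D$ is a vector bundle, and $t$ defines $\varphi:E\to E(1)$. The fibre of $E$ at $z\in\partial D$ is the sum of the fibres of $M$ over $z$, and we give it the orthogonal sum metric. Then $\varphi$ is selfadjoint in any real trivialization of $\mathcal O(1)$, because $t$ is real on $\partial C^+$.

By Corollary 3.2 we have $E=W\otimes\mathcal O_D$ for a canonical hermitian space $W$. By the Schwarz reflection principle $\varphi$ extends to a section of $\operatorname{End}(W)\otimes\mathcal O(1)$ on $\mathbb P^1$. Thus $\varphi=xA+yB$ with $A$ and $B$ selfadjoint.

The two constructions are functorial, inverse to each other and compatible with sums. The rank is read off at a general point of $D$. $\square$

## 4. Statement of the main theorem

Recall that $C_i$ is *rigid* if $g_i=0$ and the curve $C_i$ itself has no non real singular point. Lines and conics are rigid. Let $\Gamma$ be the graph with vertices $1,\dots,k$ in which $i$ and $j$ are joined when $s_{ij}>0$.

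**THEOREM 4.1.** — *Let $f=f_1^{m_1}\cdots f_k^{m_k}$ be a hyperbolic polynomial.*

(i) *Assume that $k=1$. There exists an irreducible pencil with polynomial $f$ if and only if $m_1=1$, or $g_1\ge2$, or $C_1$ has a non real singular point.*

(ii) *Assume that $k\ge2$. There exists an irreducible pencil with polynomial $f$ if and only if the following three conditions hold:*

(a) *the graph $\Gamma$ is connected;*

(b) *$m_i\le\sum_{j\ne i}s_{ij}m_j$ for every rigid component $C_i$;*

(c) *if $k=2$, both components are rigid and $s_{12}=1$, then $m_1=m_2=1$.*

The *type* of $f$ is the unordered family of pairs $(d_i,m_i)$, where $d_i=\deg f_i$. The theorem determines all the types for which $(*)$ holds.

**COROLLARY 4.2.** — *There exists an irreducible pencil whose polynomial has type $(d_i,m_i)_{1\le i\le k}$ exactly in the following two cases:*

(i) *$k=1$, and $m_1=1$ or $d_1\ge4$;*

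(ii) *$k\ge2$, the type is not $\{(1,m),(2,m)\}$ with $m\ge2$, and*
$$m_i\le\sum_{j\ne i}\Big\lfloor\frac{d_id_j}{2}\Big\rfloor m_j\quad\text{whenever } d_i\le2 .$$

Both statements are proved in §7.

# PART II

## 5. Local systems and lattices

Let $L$ be a unitary local system on $\Sigma$, of rank $m_i$ on $\Sigma_i$. For $p\in Z$ we set
$$\Lambda_p=\bigoplus_{\nu(q)=p}L_q\otimes\mathcal O_{\widetilde C,q}.$$
A *lattice* is an $\mathcal O_p$-submodule $M_p\subset\Lambda_p$ of finite colength. We say that it is *generating* if $\widetilde{\mathcal O}_pM_p=\Lambda_p$.

A family of lattices $(M_p)_{p\in Z}$ defines a submodule $M$ of the direct image of $L\otimes\mathcal O_\Sigma$ on $C^+$, equal to this direct image outside $Z$. It inherits a metric on the boundary, and so defines a pencil.

**THEOREM 5.1.** — *The groupoid of pencils with polynomial $f$ is equivalent to the groupoid of pairs $(L,(M_p)_{p\in Z})$, where $L$ is a unitary local system of rank $(m_i)$ on $\Sigma$ and the $M_p\subset \Lambda_p$ are generating lattices.*

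*Proof:* Let $M$ be a metrized module. Inside its sheaf of meromorphic sections, $M$ generates a vector bundle on $\Sigma$, which coincides with $M$ outside $Z$. This is the only bundle in which the $M_p$ are generating lattices. It carries the boundary metric of $M$, so by Corollary 3.2 it is canonically of the form $L\otimes\mathcal O_\Sigma$. This gives an inverse to the construction above. We conclude by Proposition 3.4. $\square$

*Remark:* For smooth $C$ and $m_1=1$ we recover the torus $U(1)^{g_1}$ of [Du] and [Vi]. Flat unitary bundles play a similar role in the work of Abrahamse and Douglas on subnormal operators ([Ab-Do]).

**PROPOSITION 5.2.** — *Assume that $k=1$.*

(i) *If $C$ is rigid, there is up to isomorphism exactly one pencil with polynomial $f_1$, and every pencil with polynomial $f_1^m$ is the sum of $m$ copies of it.*

(ii) *If $C$ is not rigid, there are infinitely many non isomorphic pencils with polynomial $f_1$.*

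(iii) *For $m\ge2$ there is an irreducible pencil with polynomial $f_1^m$ if and only if $g_1\ge2$ or $Z\neq\emptyset$.*

*Proof:* Suppose first that $Z=\emptyset$. By Theorem 5.1 and Lemma 2.1, pencils with polynomial $f_1^m$ correspond to unitary representations of dimension $m$ of a free group of rank $g_1$, with the same automorphisms. The three assertions are then clear.

Suppose now that $Z$ contains a point $p$. Then $C$ is not rigid. The module $\widetilde{\mathcal O}_p/\mathcal O_p$ is non zero and of finite length. Choose $u\in\widetilde{\mathcal O}_p$ representing a non zero element of its socle. Then $\mathfrak m_pu$ lies both in $\mathcal O_p$ and in the radical of $\widetilde{\mathcal O}_p$. Hence $\mathfrak m_pu\subset\mathfrak m_p$.

Let $L$ be the constant system with fibre $V=\mathbb C^m$. For $T\in\operatorname{End}(V)$ put
$$M_p(T)=\{v\otimes1+Tv\otimes u\mid v\in V\}+V\otimes\mathfrak m_p .$$
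This is a lattice. It is generating as soon as $1+T\otimes u$ is invertible, which is the case if $T$ is small or nilpotent. At the other points $p'$ of $Z$ take the lattice $\Lambda_{p'}$.

The elements $1$ and $u$ are linearly independent modulo $\mathfrak m_p$. So $T$ is determined by $M_p(T)$, and $\gamma\in\operatorname{Aut}(L)=U(V)$ carries $M_p(T)$ to $M_p(\gamma T\gamma^{-1})$.

For $m=1$ the small scalars $T$ therefore give pairwise non isomorphic pencils. This proves (ii). For any $m$, take for $T$ the nilpotent Jordan block. A unitary matrix which commutes with $T$ also commutes with $T^*$, and is therefore scalar. This proves (iii). $\square$

## 6. Gluing

Let $P'$ and $P''$ be pencils with coprime polynomials $f'=\prod f_i^{m_i'}$ and $f''=\prod f_i^{m_i''}$. We regard their metrized modules $M'$ and $M''$ as modules on $C^+$. For $p\in Z$ let $V'_p$ be the module of germs of meromorphic sections of $M'$ at $p$. We set
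$$\mathcal E(P'',P')=\bigoplus_{p\in Z}\operatorname{Hom}_{\mathcal O_p}(M''_p,\,V_p'/M_p').$$
This vector space is additive in each variable, and $\operatorname{Aut}(P')\times\operatorname{Aut}(P'')$ acts linearly on it.

**THEOREM 6.1.** — *The groupoid of pencils with polynomial $f'f''$ is equivalent to the groupoid of triples $(P',P'',\xi)$, where $P'$ and $P''$ are pencils with polynomials $f'$ and $f''$ and $\xi\in\mathcal E(P'',P')$. Moreover*
$$\dim_{\mathbb C}\mathcal E(P'',P')=\sum_{i\neq j}s_{ij}\,m_i'\,m_j''.$$

*Proof:* Let $M$ be a metrized module of rank $(m_i'+m_i'')$. Let $M'\subset M$ be the subsheaf of sections supported on the components with $m_i'>0$, and put $M''=M/M'$. Both modules are torsion free. Outside $Z$ we have canonically $M=M'\oplus M''$, with disjoint supports. In particular a metric on $M$ is the same thing as a metric on $M'$ and a metric on $M''$.

At $p\in Z$ we have $M_p\subset V_p'\oplus M_p''$. This submodule meets $V'_p$ in $M'_p$ and projects onto $M_p''$. Hence
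$$M_p=\{(v,w)\mid v \bmod M_p'=\xi_p(w)\}$$
for a unique $\mathcal O_p$-linear map $\xi_p:M_p''\to V_p'/M_p'$. Conversely, for any $\xi=(\xi_p)$ this formula defines a torsion free coherent module which agrees with $M'\oplus M''$ outside $Z$.

An isomorphism between two such metrized modules is the same as a pair of isomorphisms of the $M'$ and of the $M''$ which carries one $\xi$ to the other. Together with Proposition 3.4 this proves the first assertion. The second one results from (2.2) and the next proposition. $\square$

**PROPOSITION 6.2.** — *The space $\operatorname{Hom}_{\mathcal O_p}(M_p'',V_p'/M_p')$ has dimension $\sum_{i\ne j} m_i'm_j''I_p(C_i,C_j)$. As a functor of $M''_p$ it is exact on short exact sequences of torsion free modules supported on the curve $f''=0$.*

*Proof:* Let $R=\mathbb C\{z\}$ be the local ring of $\mathbb P^1$ at $\pi(p)$ and $K$ its fraction field. Trivialize $\mathcal O(1)$ near $\pi(p)$. The $R$-algebra $\mathcal O_p$ is generated by $t$. The modules $M_p'$ and $M_p''$ are free of finite rank over $R$, and $t$ acts on them by endomorphisms $\varphi'$ and $\varphi''$. The characteristic polynomials $\chi'$ and $\chi''$ of these endomorphisms are the Weierstrass factors of $f'$ and $f''$ at $p$.

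On $H=\operatorname{Hom}_R(M_p'',M_p')$ consider the operator
$$\sigma(u)=\varphi'u-u\varphi''.$$
Its determinant is, up to sign, the resultant of $\chi'$ and $\chi''$. It is not zero, and its order in $z$ is $\sum m_i'm_j''I_p(C_i,C_j)$.

Since $V_p'=M_p'\otimes_RK$, our space is the kernel of $\sigma$ on $(H\otimes_RK)/H$. This kernel is $\sigma^{-1}H/H\cong H/\sigma H$, whose dimension is the order of $\det\sigma$.

A short exact sequence of modules $M_p''$ splits over $R$. It therefore gives a short exact sequence of modules $H$, on which $\sigma$ is injective. The snake lemma gives the exactness. $\square$

*Remark:* The local description by the intersection, the projection and the gluing map is that of Laumon and Rapoport ([La-Ra], §5), who trace the underlying fibration to Kazhdan and Lusztig. For two modules of rank one on integral germs, the dimension formula is their Proposition 6.2.

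Iterating Theorem 6.1 gives a tower of vector spaces. Because the automorphism groups are compact, the tower can be replaced by a single vector space.

**COROLLARY 6.3.** — *There is a bijection*
$$X_f\ \cong\ \coprod_{(P_1,\dots,P_k)}\Big(\bigoplus_{i<j}\mathcal E(P_j,P_i)\Big)\Big/\prod_i\operatorname{Aut}(P_i),$$
*where $P_i$ runs through representatives of $X_{f_i^{m_i}}$. If $P$ corresponds to $\xi$, then $\operatorname{Aut}(P)$ is identified with the stabilizer of $\xi$ in $\prod\operatorname{Aut}(P_i)$, the scalars being embedded diagonally.*

*Proof:* Filter the module $M$ of $P$ by the sections supported on $C_1^+\cup\dots\cup C_i^+$, for $i=1,\dots,k$. The graded pieces are metrized modules and define the pencils $P_i$. The action on them defines a homomorphism $\operatorname{Aut}(P)\to\prod\operatorname{Aut}(P_i)$. We prove the statement, with this homomorphism, by induction on $k$. The case $k=1$ is trivial.

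Fix $P_1$ and a pencil $P''$ with polynomial $f/f_1^{m_1}$. By induction $P''$ corresponds to $(P_2,\dots,P_k,\xi'')$, and $G''=\operatorname{Aut}(P'')$ is the stabilizer of $\xi''$.

By Theorem 6.1, the classes of pencils which give rise to $(P_1,P'')$ are the orbits of $G=\operatorname{Aut}(P_1)\times G''$ on $\mathcal E(P'',P_1)$. Their automorphism groups are the stabilizers. By Proposition 6.2 this representation of $G$ has a stable filtration with graded pieces $\mathcal E(P_j,P_1)$, $j\ge2$. As $G$ is compact, we may choose a $G$-equivariant isomorphism
$$\mathcal E(P'',P_1)\cong\bigoplus_{j\ge2}\mathcal E(P_j,P_1).$$
The orbits of $G$ on the right hand side are in bijection with the orbits of $\prod\operatorname{Aut}(P_i)$ on the set of $\xi$ whose part $(\xi_{ij})_{2\le i<j}$ is conjugate to $\xi''$. The stabilizers are the same. This completes the induction. $\square$

## 7. Proof of the main theorem

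We need a lemma on unitary representations of quivers. The dimension vectors of the indecomposable ones were determined by Sergeichuk ([Se]). We include a direct proof of the part that we use.

**LEMMA 7.1.** — *Let $Q$ be a finite connected quiver without loops and with at least two vertices. Let $a_{vw}$ be the number of arrows between $v$ and $w$, in either direction. For each vertex let $W_v$ be a hermitian space of dimension $n_v\ge1$. Assume that*
$$n_v\le\sum_wa_{vw}n_w\quad\text{for all } v,$$
*and that both dimensions are $1$ if $Q$ has only one arrow. Then one can attach linear maps to the arrows in such a way that their stabilizer in $\prod U(W_v)$ is the diagonal $U(1)$.*

*Proof:* The case of one arrow is obvious, so assume that there are at least two. We show that a general family of maps has the required property. Let $(\gamma_v)$ be in its stabilizer.

Let $v$ be a vertex with at least two incident arrows. Replacing maps by their adjoints does not change the stabilizer, so we may view these arrows as maps $X_1,\dots,X_r$ into $W_v$, with $r\ge2$. Together they form a matrix $X$ of size $n_v\times N$, with $N\ge n_v$. Let $e$ be the number of columns of $X_1$, so that $0<e<N$. The matrix $\gamma_v$ commutes with $XX^*$ and with $X_1X_1^*$.

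The condition that these two matrices have only scalars in their common commutant is Zariski open in the real vector space of all $X$. Let us check that it can be satisfied.

There is an orthogonal projection of rank $e$ in $\mathbb C^N$ none of whose entries vanishes. Indeed each entry is a non zero real analytic function on the connected Grassmannian. Hence there is a matrix $U=(U_1\,|\cdots|\,U_r)$ of size $n_v\times N$ such that $UU^*=1$ and no entry of $U_1U_1^*$ vanishes. Take $X=\operatorname{diag}(1,2,\dots,n_v)\,U$. Then $XX^*$ is diagonal with distinct eigenvalues, and no entry of $X_1X_1^*$ vanishes. So their common commutant consists of the scalars.

For a general family, $\gamma_v$ is therefore scalar at every vertex with at least two incident arrows, and all the maps have maximal rank. If $v$ has a single incident arrow, its neighbour $w$ has at least two, and $n_v\le n_w$. The map $W_w\to W_v$ is then surjective, so that $\gamma_v$ is the same scalar as $\gamma_w$. Finally all the scalars agree, because $Q$ is connected and the maps are not zero. $\square$

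*Proof of Theorem 4.1:* Pencils with polynomial $f_1$ exist by Theorem 5.1, and they are irreducible since $f_1$ is. Part (i) thus follows from Proposition 5.2 (iii). From now on we assume that $k\ge2$.

By Corollary 6.3 we must decide whether there are pencils $P_i$ and an element $\xi$ whose stabilizer is $U(1)$. Decompose each $P_i$ as in (1.1),
$$P_i=\bigoplus_{\alpha\in I_i}W_\alpha\otimes P_\alpha ,$$
and let $f_i^{r_\alpha}$ be the polynomial of $P_\alpha$. Then $\sum_{\alpha\in I_i}r_\alpha\dim W_\alpha=m_i$, and
$$\bigoplus_{i<j}\mathcal E(P_j,P_i)=\bigoplus_{i<j}\ \bigoplus_{\alpha\in I_i,\ \beta\in I_j}\operatorname{Hom}(W_\beta,W_\alpha)\otimes\mathcal E(P_\beta,P_\alpha).$$
By Theorem 6.1 the last factor has dimension $s_{ij}r_\alpha r_\beta$. So $\xi$ is a representation, on the spaces $W_\alpha$, of the quiver $Q$ with $s_{ij}r_\alpha r_\beta$ arrows from $\beta$ to $\alpha$. The group acting on it is $\prod U(W_\alpha)$.

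*The conditions are necessary.* If (a) fails, we may multiply by different scalars on the different connected components of $\Gamma$, and this fixes $\xi$.

Let $C_i$ be rigid. By Proposition 5.2 (i) the set $I_i$ has one element $\alpha$, with $r_\alpha=1$ and $\dim W_\alpha=m_i$. The images of the incoming maps and of the adjoints of the outgoing maps span a subspace $W'\subset W_\alpha$ with
$$\dim W'\le\sum_{j\ne i}\sum_{\beta\in I_j}s_{ij}r_\beta\dim W_\beta=\sum_{j\ne i}s_{ij}m_j .$$
If (b) fails at $i$, then $W'\ne W_\alpha$. The element which is $-1$ on the orthogonal complement of $W'$, and is the identity on $W'$ and on all the other $W_\beta$, fixes $\xi$. It is not scalar since $k\ge2$.

If (c) fails, then $\xi$ is a single linear map between two hermitian spaces, one of which has dimension at least $2$. Its singular value decomposition shows that its stabilizer is larger than $U(1)$.

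*The conditions are sufficient.* For rigid $C_i$ there is only one choice of $P_i$. For non rigid $C_i$ we take the sum of $m_i$ pairwise non isomorphic pencils with polynomial $f_i$. These exist by Proposition 5.2 (ii).

The quiver $Q$ then has one vertex of dimension $m_i$ for each rigid component, and $m_i$ vertices of dimension $1$ for each other component. Any vertex over $i$ is joined to any vertex over $j$ by $s_{ij}$ arrows. By (a), and because $k\ge2$, the quiver is connected.

The inequalities of Lemma 7.1 hold by (b) at the rigid vertices, and trivially at the vertices of dimension $1$. If $Q$ has only one arrow, they force the two dimensions to be equal. Their common value is $1$, either by (c) or because one component is not rigid. Lemma 7.1 now provides the required $\xi$. $\square$

*Proof of Corollary 4.2:* An irreducible curve of degree at most $3$ has genus at most $1$. It has at most one singular point, which is therefore real. Curves of degree at most $2$ are rigid, and $s_{ij}\le\lfloor d_id_j/2\rfloor$ by Bézout's theorem. So the conditions are necessary by Theorem 4.1.

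Conversely, let $F_i$ be a product of $\lfloor d_i/2\rfloor$ factors $t^2-r^2(x^2+y^2)$, multiplied by a factor $t-\varepsilon_ix$ if $d_i$ is odd. We choose all the radii $r$, over all $i$, distinct and greater than $1$. We choose the $\varepsilon_i$ distinct in $(-1,1)$.

For real $(x,y)\ne0$ each $F_i$ has simple real roots. The curves $F_i=0$ and $F_j=0$ have no common real point unless $d_i$ and $d_j$ are both odd. In that case they have exactly one, at which they meet transversally. These properties persist under small real perturbations. We may thus perturb the $F_i$ into distinct hyperbolic polynomials $f_i$ which define smooth curves, and then $s_{ij}=\lfloor d_id_j/2\rfloor$.

For these curves, $C_i$ is rigid exactly when $d_i\le2$, and $g_i\ge2$ when $d_i\ge4$. This settles case (i). In case (ii) the inequalities are condition (b). They imply that some $d_j$ is at least $2$, and this vertex is joined to all the others, whence (a). Condition (c) concerns only a line and a conic. There (b) forces $m_1=m_2$, and the types with $m_1=m_2\ge2$ have been excluded. $\square$

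# PART III

## 8. The topology of $X_f$

The bijections of Part II are not homeomorphisms in general (see (9.3)). To study the topology of $X_f$ we replace generating lattices by lattices of fixed colength. For $p\in Z$ put $\delta_p=\dim\widetilde{\mathcal O}_p/\mathcal O_p$.

**THEOREM 8.1.** — *Let $f$ be any hyperbolic polynomial.*

(i) *The space $X_f$ is non empty and connected. So is the set of pairs of hermitian matrices with polynomial $f$.*

(ii) *The space $X_f$ is a single point if and only if all the components of $C$ are rational and all the singular points of $C$ are real.*

(iii) *If $f$ is irreducible and the non real singular points of $C$ are unibranch, then $X_f$ is homeomorphic to*
$$U(1)^{g_1}\times\prod_{p\in Z}J_p ,$$
*where $J_p$ is the projective variety of $\mathcal O_p$-submodules of colength $\delta_p$ in $\widetilde{\mathcal O}_p$.*

The non emptiness is known, even with real symmetric matrices ([He-Vi]).

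On each $\Sigma_i$ choose a base point, free generators of the fundamental group, and paths from the base point to the points over $Z$. An element $\rho$ of
$$\mathcal R=\prod_iU(m_i)^{g_i}$$
then defines a local system $L_\rho$, and the modules $\Lambda_p$ do not depend on $\rho$.

Given integers $N_p\ge0$, let $Y_p$ be the set of lattices of colength $N_p$ in $\Lambda_p$. It is a closed subvariety of a Grassmannian of $\Lambda_p/\mathfrak m_p^{N_p}\Lambda_p$. The construction of §5 gives a map
$$\Phi:\mathcal R\times\prod_{p\in Z}Y_p\longrightarrow X_f .$$

**LEMMA 8.2.** — *The map $\Phi$ is continuous.*

*Proof:* Let $(\rho_l,(M_{p,l}))$ converge to $(\rho,(M_p))$, and let $M_l$ and $M$ be the corresponding modules. Represent the pencil of $M_l$ by matrices $(A_l,B_l)$. By compactness we may assume that these converge to a pair $(A,B)$. It is enough to show that $(A,B)$ represents the pencil of $M$.

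The standard basis of $\mathbb C^n$ gives sections $e_{l,1},\dots,e_{l,n}$ of $L_{\rho_l}\otimes\mathcal O_\Sigma$. They form a basis of the direct image of $M_l$ on $D$, orthonormal along $\partial D$. Their norms are subharmonic on $\Sigma$ and at most $1$ on $\partial\Sigma$, hence at most $1$ everywhere.

Let $S$ be the finite subset of the interior of $D$ formed by $\pi(Z)$ and the branch points of $\pi\nu$. For $z\in D\setminus S$, evaluation of the sections is an isomorphism of vector spaces
$$u_l(z):\mathbb C^n\to\bigoplus_{\pi\nu(q)=z}(L_{\rho_l})_q .$$
Both spaces are hermitian, and $u_l(z)$ is unitary for $z\in\partial D$. The function $\log|\det u_l|$ is harmonic outside $S$ and vanishes on $\partial D$. Near $a\in S$ it is equal to $c_a\log|z-a|+O(1)$, with
$$c_a=\frac12\sum_{\pi\nu(q)=a}(\epsilon_q-1)\dim (L_{\rho_l})_q+\sum_{\pi(p)=a}N_p ,$$
where $\epsilon_q$ is the ramification index. The first term is the contribution of a basis of the direct image of $L_{\rho_l}\otimes\mathcal O_\Sigma$, and the second is the colength of $M_l$ over $a$. The $c_a$ do not depend on $l$. By the maximum principle, neither does $|\det u_l|$.

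It follows that $u_l^{-1}$ is bounded on a fixed collar of $\partial D$, uniformly in $l$. The reflection formula $u_l(\bar z)=(u_l(z)^*)^{-1}$ continues the $e_{l,j}$ to a fixed neighbourhood of $\Sigma$, with a uniform bound. Viewing them as equivariant functions on the universal covers, we may apply Montel's theorem. After passing to a subsequence they converge to sections $e_j$ of $L_\rho\otimes\mathcal O_\Sigma$.

The germs of the $e_j$ at $p$ lie in $M_p$, since this is a closed condition on a finite jet. The $e_j$ are orthonormal along $\partial D$, and $t$ acts on them by $xA+yB$. Their determinant has absolute value $|\det u_l|$. So the $\mathcal O_D$-module which they generate has everywhere the same colength as the direct image of $M$, and is equal to it. Thus $(A,B)$ represents the pencil of $M$. $\square$

*Proof of Theorem 8.1:* (i) Let $\mathfrak c_p$ be the conductor of $\widetilde{\mathcal O}_p$ in $\mathcal O_p$, and take $N_p=\dim\Lambda_p/\mathfrak c_p\Lambda_p$. A generating lattice contains $\mathfrak c_p\Lambda_p$, so its colength is at most $N_p$.

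Given a metrized module $M$, we may therefore enlarge the bundle which it generates, by elementary modifications over $Z$, until $M_p$ has colength exactly $N_p$ for each $p$. By Corollary 3.2 the enlarged bundle comes from a unitary local system. Hence $\Phi$ is surjective.

The variety $Y_p$ is the fixed locus of the group $1+\mathfrak m_p$ in a Grassmannian, on which it acts through a connected unipotent group. The fixed locus of such a group in a connected projective variety is non empty and connected ([Ho]). As $\mathcal R$ is connected, Lemma 8.2 shows that $X_f$ is connected. The last assertion follows because $U(n)$ is connected.

(ii) By Corollary 6.3 and Proposition 5.2, the space $X_f$ is a point if and only if all the $C_i$ are rigid and all the $s_{ij}$ are zero. This is the stated condition.

(iii) Take $N_p=\delta_p$, so that $Y_p=J_p$. Here $\widetilde{\mathcal O}_p$ is a discrete valuation ring. A generating lattice contains a unit, so its colength is at most $\delta_p$. Each metrized module $M$ is thus contained in exactly one line bundle on $\Sigma$ which agrees with it outside $Z$ and in which $M_p$ has colength $\delta_p$ for all $p$.

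The automorphisms of a local system of rank one are scalars, and they act trivially on the $J_p$. Hence $\Phi$ is bijective. It is a continuous map between compact Hausdorff spaces, so it is a homeomorphism. $\square$

## 9. Remarks and examples

(9.1) *Small sizes.* By Corollary 4.2, an irreducible pencil whose polynomial has a multiple factor has size at least $6$. This is the theorem of [Sh]. For $n=6$ exactly four types occur:
$$\ell^2\,h,\qquad \ell^2\,q\,q',\qquad q^2\,q',\qquad q^2\,\ell\,\ell' .$$
Here $\ell,\ell'$ are linear, $q,q'$ are quadratic and $h$ is quartic. Moreover every pencil whose polynomial is a power $c^m$, $m\ge2$, of an irreducible cubic $c$ is reducible, whether or not the cubic is smooth.

(9.2) *Circular spectra.* Suppose that the spectrum of $A\cos\theta+B\sin\theta$ does not depend on $\theta$. Then
$$f=t^{m_0}\prod_{j=1}^e\big(t^2-r_j^2(x^2+y^2)\big)^{m_j},$$
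with $m_0\ge0$ and distinct $r_j>0$. All the components are rigid, and they meet only at $(1:\pm i:0)$. We have $s_{0j}=1$, and $s_{jl}=2$ for distinct $j,l\ge1$.

For $e\ge2$ an irreducible pencil therefore exists if and only if
$$m_0\le\sum_{j\ge1}m_j\quad\text{and}\quad m_j\le m_0+2\sum_{l\ge1,\ l\ne j}m_l\ \ \text{for all } j\ge1 .$$
For $e=1$ it exists only when $m_1=1$ and $m_0\le1$.

(9.3) *The case $f=t(t^2-x^2-y^2)$.* The matrix $A+iB$ is nilpotent. In a unitary triangular form, the condition on $f$ forces the product of its three entries above the diagonal to vanish. It follows that $A+iB$ is unitarily similar to
$$\begin{pmatrix}0&a&0\\0&0&b\\0&0&0\end{pmatrix},\qquad a,b\ge0,\quad a^2+b^2=4 .$$
The two ends of this arc give the same reducible pencil, and there is no other identification. So $X_f$ is a circle. Corollary 6.3 describes the same set as the half line $\mathbb C/U(1)$, whose origin is the reducible pencil.
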